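\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\title{A Scalar Kernel for Holomorphic Interpolation on Coverings of
Domains in Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Brudnyi's integral formulas on coverings of domains in Stein manifolds rest
on a holomorphic family of operators that extend weighted $l_p$-data from the
fibres. We give a short construction of this family. The operators are sums
over homotopy classes of paths, and their kernel comes from one scalar
$\dbar$-equation. The theory of Banach vector bundles is not used.
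\end{abstract}

%===========================
\section{Introduction.}
{\bf 1.1.} In [Br1] Brudnyi carried the classical integral formulas of several
complex variables over to coverings of pseudoconvex domains, and obtained
approximation and extension theorems there. These results are derived from one
interpolation theorem, [Br1, Theorem 1.3]. The purpose of this paper is to
prove that theorem in a simpler way.

Let $N$ be a complex manifold of dimension $n\geq 1$ with a Riemannian metric,
and let
$$
M\subset\subset\widetilde M\subset N
$$
be connected open sets, where $\widetilde M$ is Stein. Let $r:N'\to N$ be an
unbranched covering, equipped with the lifted metric, and put $M':=r^{-1}(M)$.
Fix a weight $\psi:N'\to(0,\infty)$ whose logarithm is uniformly continuous in
the path metric. Cutting a path into short pieces, we find $b\geq 1$ such that
\begin{equation}\label{b}
\psi(x)\leq b\,\psi(y)\quad
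\mbox{if $x$ and $y$ are joined by a path of length at most $1$.}
\end{equation}

For $z\in M$ and $1\leq p\leq\infty$, the Banach space $l_{p,\psi,z}(M')$
consists of the functions $h$ on $r^{-1}(z)$, and the Banach space
$\cH_{p,\psi}(M')$ of the holomorphic functions $f$ on $M'$, with finite norms
$$
|h|_{p,\psi,z}:=\Big(\sum_{y\in r^{-1}(z)}|h(y)|^p\psi(y)\Big)^{1/p},
\qquad
|f|_{p,\psi}:=\sup_{w\in M}\big|f|_{r^{-1}(w)}\big|_{p,\psi,w}\,.
$$
For $p=\infty$ these are the supremum norms.

Let $V\subset M$ be a small coordinate polydisk centred at $z_0$. For a
function $h$ on $r^{-1}(z_0)$ and $z\in V$, let $h^z$ be the function on
$r^{-1}(z)$ that has the same value as $h$ in each component of $r^{-1}(V)$.
By (\ref{b}), $h\mapsto h^z$ is an isomorphism of $l_{p,\psi,z_0}(M')$ onto
$l_{p,\psi,z}(M')$. These isomorphisms are the local trivializations of the
bundle used in [Br1]. Thus a family of bounded operators
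$L_z:l_{p,\psi,z}(M')\to\cH_{p,\psi}(M')$ is {\em holomorphic} if, near each
$z_0$, the operator $h\mapsto L_zh^z$ depends holomorphically on $z$ in the
operator norm.

\begin{Th}[Brudnyi]\label{main}
For each $p\in[1,\infty]$ there is a holomorphic family of bounded linear
operators $L_z:l_{p,\psi,z}(M')\to\cH_{p,\psi}(M')$, $z\in M$, with
$$
(L_zh)|_{r^{-1}(z)}=h\quad\mbox{for all }h\in l_{p,\psi,z}(M'),
\qquad \sup_{z\in M}\|L_z\|\leq C<\infty\,.
$$
The constant $C$ depends only on $M$, $\widetilde M$, the metric and $b$.
\end{Th}

In [Br1] it is also assumed that $\pi_1(M)=\pi_1(N)$; we will not need this.
The bound above is uniform in $p$ and in the covering (compare
[Br1, Remark 3.3]).

\medskip\noindent
{\bf 1.2.} The operators will be given by the formula
\begin{equation}\label{L}
(L_zh)(x):=\sum_{\gamma\in G(r(x),z)}k(\gamma)\,h(x\gamma)\,,\qquad x\in M'.
\end{equation}
Here $G(w,z)$ is the set of homotopy classes of paths from $w$ to $z$ in a
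neighbourhood of $\overline M$, and $x\gamma$ is the end of the lift of
$\gamma$ that starts at $x$. All these classes together form a complex manifold
$G$. We need a rapidly decreasing holomorphic function $k$ that equals $1$ on
the trivial loops and $0$ on the other loops. The trivial loops make up a
{\em single copy of the base} in $G$, however large the covering is. Therefore
a compactly supported cutoff function already takes the required values, and
one application of H\"ormander's $L^2$-estimate makes it holomorphic.

\medskip\noindent
{\bf 1.3.} Let us compare this with earlier arguments. The proof in [Br1]
identifies $\cH_{p,\psi}(M')$ with a space of sections of a Banach vector
bundle. It treats one fibre by means of Bungart's infinite-dimensional Cartan
theorems [B] and the M.~Riesz interpolation theorem. It then perturbs the
resulting operators to local families, and glues these by a second use of [B].
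In [Br3], which deals with strongly pseudoconvex manifolds, the operator for
one fibre comes from weighted $L^2$-interpolation, but the Riesz theorem and
the gluing by [B] remain. One could also quote the fact that a holomorphic
Banach bundle on a Stein manifold is a direct summand of a trivial one (see
[Le, Lemma 2.2 and Theorem 2.3]). For the bundle in question, however, this is
essentially the assertion to be proved, and it again depends on the
infinite-dimensional Cartan theory.

In the proof below the estimate for all $p$ is the triangle inequality, and
there is nothing to glue. Apart from elementary facts, we use two classical
finite-dimensional results: the embedding theorem for Stein manifolds and the
$L^2$-estimate for the scalar $\dbar$-equation.

Several ingredients are borrowed. Correcting a cutoff function with the help of
a logarithmic pole is the method of H\"ormander and Bombieri [Bo]. Smoothed
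distance functions serve as weights on coverings in the work of Napier [N] and
L\'arusson [La]. Formula (\ref{L}) is a kind of Poincar\'e series, and such
series were used for a related purpose on Riemann surfaces by Earle and Marden
[EM]. A kernel in two variables, equal to the Kronecker delta over one point of
the diagonal, occurs in [Br1, section 3.1]. The step that appears to be new is
to construct the kernel on $G$, which takes care of all fibres at once.

%===========================
\section{Auxiliary Results.}
{\bf 2.1.} A Stein manifold is biholomorphic to a closed submanifold of some
$\Co^m$ [H, Theorem 5.3.9], and we regard $\widetilde M$ in this way. Take an
open ball $B\subset\Co^m$ containing $\overline M$, and let $\Omega$ be the
component of $\widetilde M\cap B$ that contains $\overline M$. Cover the
compact set $\overline\Omega$ by small geodesically convex open balls
$U_1,\dots,U_q\subset\widetilde M$ for the metric of $N$, centred on
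$\overline\Omega$. Then each $U_\mu$ is simply connected, each nonempty
$U_\mu\cap U_\nu$ is connected, and any two points of $U_\mu$ are joined in
$U_\mu$ by a path of length at most $1$. Put $W:=\bigcup_\mu U_\mu$.

Let $G$ be the fundamental groupoid of $W$, that is, the set of paths in $W$
up to homotopy with fixed ends. We compose paths from left to right. For a
class $\gamma$ going from $w$ to $z$ put $\pi(\gamma):=(w,z)$, and let
$G(w,z):=\pi^{-1}(w,z)$. Then
$$
\pi:G\to W\times W
$$
is a covering. Its {\em sheet} over $U_\mu\times U_\nu$ through $\gamma$
consists of the classes $\alpha\gamma\beta$, where $\alpha$ is a path in
$U_\mu$ and $\beta$ is a path in $U_\nu$. We give $G$ the complex structure
lifted by $\pi$.

Let $|\gamma|$ be the least $j\geq1$ such that $\gamma$ is represented by a
product of $j$ paths, each lying in one of the sets $U_\mu$. Clearly,
\begin{equation}\label{sheet}
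\big|\,|\gamma|-|\gamma'|\,\big|\leq 2\quad
\mbox{if $\gamma$ and $\gamma'$ lie in one sheet.}
\end{equation}
In particular, $|\gamma|$ is bounded on compact subsets of $G$.

\begin{Lm}\label{paths}
Let $w,z\in W$.

{\rm (a)} At most $q^j$ classes $\gamma\in G(w,z)$ have $|\gamma|=j$.

{\rm (b)} For $\gamma\in G(w,z)$ the map $x\mapsto x\gamma$ is a bijection of
$r^{-1}(w)$ onto $r^{-1}(z)$, and $\psi(x)\leq b^{|\gamma|}\psi(x\gamma)$.
\end{Lm}
{\bf Proof.} (a) Let $\alpha_1\cdots\alpha_j$ and $\beta_1\cdots\beta_j$ be
paths from $w$ to $z$ such that $\alpha_s$ and $\beta_s$ lie in the same set
$U_{\mu_s}$ for every $s$. For $s<j$ join the end of $\alpha_s$ to the end of
$\beta_s$ inside $U_{\mu_s}\cap U_{\mu_{s+1}}$. The $s$-th cell of the
resulting ladder is a loop in $U_{\mu_s}$, and so is contractible. Hence the
two paths are homotopic. Thus the list $(\mu_1,\dots,\mu_j)$ determines the
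class.

(b) The inverse map is $y\mapsto y\gamma^{-1}$. Each of the $|\gamma|$ factors
of $\gamma$ is homotopic to a path of length at most $1$, and we apply
(\ref{b}) to the lifts of these paths. \hfill$\Box$

\medskip\noindent
{\bf 2.2.} We regard the ends $w$ and $z$ of a class as holomorphic maps
$G\to\Co^m$, and set
$$
X:=\pi^{-1}(\Omega\times\Omega)\,,\qquad \rho:=|w|^2+|z|^2\,,\qquad
\omega:=\ddb\rho\,.
$$
Then $\omega$ is a K\"ahler form on $G$. Norms of forms and the volume $dV$
refer to $\omega$. Since $\overline\Omega\times\overline\Omega$ is compact,
every smooth form lifted from $W\times W$ is bounded on $X$. This applies, in
particular, to the Ricci form ${\rm Ric}(\omega)$.

\begin{Lm}\label{smooth}
There is a smooth function $\ell$ on $X$ such that
$|\gamma|-2\leq\ell(\gamma)\leq|\gamma|$ and the forms $d\ell$ and $\ddb\ell$
are bounded.
\end{Lm}
{\bf Proof.} Choose nonnegative $\theta_\mu\in C_0^\infty(U_\mu)$ with
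$\sum\theta_\mu=1$ on $\overline\Omega$. For $\gamma$ over $U_\mu\times U_\nu$
let $\ell_{\mu\nu}(\gamma)$ be the minimum of $|\cdot|$ on the sheet over
$U_\mu\times U_\nu$ through $\gamma$. Extending each term by zero, put
$$
\ell(\gamma):=\sum_{\mu,\nu}\theta_\mu(w)\theta_\nu(z)\,\ell_{\mu\nu}(\gamma)\,.
$$
The inequalities for $\ell$ follow from (\ref{sheet}). The functions
$\ell_{\mu\nu}$ are locally constant, so near any $\gamma_0\in X$ we have
$\ell=|\gamma_0|+\sum c_{\mu\nu}\theta_\mu(w)\theta_\nu(z)$ with constants
$|c_{\mu\nu}|\leq2$. This bounds the derivatives independently of $\gamma_0$.
\hfill$\Box$

\medskip
We use H\"ormander's estimate in the following standard form. It is
[D, Th\'eor\`eme 5.1] applied to the anticanonical line bundle.

\begin{Th}\label{hor}
Let $(Y,\omega)$ be a K\"ahler manifold that admits a complete K\"ahler metric,
possibly different from $\omega$. Let $\varphi\in L^1_{loc}(Y)$ be the sum of a
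smooth function and a plurisubharmonic function, and suppose that
$\ddb\varphi+{\rm Ric}(\omega)\geq\omega$ in the sense of currents. If $v$ is a
$\dbar$-closed $(0,1)$-form with $\int_Y|v|^2e^{-\varphi}dV<\infty$, then there
is $u\in L^2_{loc}(Y)$ such that
$$
\dbar u=v\qquad\mbox{and}\qquad
\int_Y|u|^2e^{-\varphi}dV\leq\int_Y|v|^2e^{-\varphi}dV\,.
$$
\end{Th}

This theorem applies to $X$, component by component. Indeed, $\Omega$ is a
closed submanifold of $B$, so the Bergman metric of $B$ induces a complete
K\"ahler metric on $\Omega$. The product metric on $\Omega\times\Omega$ then
lifts to a complete K\"ahler metric on the covering $X$.

%===========================
\section{Proof of Theorem \ref{main}.}
{\bf 3.1.} First we construct the kernel. Let $\Lambda:=\{w=z\}\subset G$ be
the set of classes of loops, and let $\Lambda_0\subset\Lambda$ be the set of
classes of constant loops. The set $\Lambda$ is a closed complex submanifold of
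codimension $n$, and it covers the diagonal of $W\times W$. Since $\Lambda_0$
is the image of a continuous section of this covering, it is open and closed
in $\Lambda$.

\begin{Proposition}\label{kernel}
For every $a>1$ there are a holomorphic function $k$ on $X$ and a constant $C$
such that
\begin{gather}
k=1\ \mbox{ on }\ \Lambda_0\cap X\,,\qquad
k=0\ \mbox{ on }\ (\Lambda\setminus\Lambda_0)\cap X\,,\label{delta}\\
|k(\gamma)|\leq Ca^{-|\gamma|}\quad\mbox{if }\ \pi(\gamma)\in M\times M\,.
\label{decay}
\end{gather}
\end{Proposition}
{\bf Proof.} Let $\overline X=\pi^{-1}(\overline\Omega\times\overline\Omega)$.
The set $\Lambda_0\cap\overline X$ is a copy of $\overline\Omega$, so it is
compact. Choose $\chi\in C_0^\infty(G)$ that equals $1$ near this set and whose
support misses the closed set $\Lambda\setminus\Lambda_0$. On $X$ put
\begin{equation}\label{phi}
\varphi:=A\rho+n\log|w-z|^2-2\ell\log a\,.
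\end{equation}
The middle term is plurisubharmonic, and the forms $\ddb\ell$ and
${\rm Ric}(\omega)$ are bounded. Hence
$\ddb\varphi+{\rm Ric}(\omega)\geq\omega$ if the constant $A$ is large enough.

The compact set $\overline X\cap{\rm supp}\,\dbar\chi$ misses $\Lambda$. On it
$|\gamma|$ is bounded and $|w-z|$ is bounded away from zero, so
$\int_X|\dbar\chi|^2e^{-\varphi}dV<\infty$. Theorem \ref{hor} gives a function
$u$ on $X$ with $\dbar u=\dbar\chi$ and
\begin{equation}\label{u}
\int_X\frac{|u|^2\,a^{2\ell}\,e^{-A\rho}}{|w-z|^{2n}}\,dV<\infty\,.
\end{equation}
Then $k:=\chi-u$ is holomorphic, and in particular $u$ is smooth. As $\Lambda$
has real codimension $2n$, the function $|w-z|^{-2n}$ is not integrable near
any point of $\Lambda$. Therefore (\ref{u}) forces $u=0$ on $\Lambda\cap X$,
which proves (\ref{delta}).

Next, $\rho$ and $|w-z|$ are bounded on $X$, and $\chi$ has compact support. So
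(\ref{u}) also gives
$$
J:=\int_X|k|^2a^{2\ell}\,dV<\infty\,.
$$
Cover $\overline M\times\overline M$ by finitely many compact sets, each
contained in some $(U_\mu\cap\Omega)\times(U_\nu\cap\Omega)$. By the mean value
inequality for these finitely many pairs of sets, every $\gamma$ over
$M\times M$ lies in a sheet $S$ such that
$|k(\gamma)|^2\leq C_1\int_{S\cap X}|k|^2dV$. The constant $C_1$ does not
depend on $\gamma$, because $dV$ is lifted from the base. On $S\cap X$ we have
$\ell\geq|\gamma|-4$ by (\ref{sheet}) and Lemma \ref{smooth}. Hence
$|k(\gamma)|^2\leq C_1Ja^{8-2|\gamma|}$, which is (\ref{decay}). \hfill$\Box$

\medskip\noindent
{\bf 3.2.} Now take $a:=2qb$, and let $k$ and $C$ be as in Proposition
\ref{kernel}. They depend only on $M$, $\widetilde M$, the metric and $b$. By
Lemma \ref{paths}\,(a),
\begin{equation}\label{sum}
\sum_{\gamma\in G(w,z)}(b/a)^{|\gamma|}\leq\sum_{j\geq1}2^{-j}=1
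\qquad\mbox{for all }w,z\in M\,.
\end{equation}
For $z\in M$ let $\cA_z$ be the Banach space of holomorphic functions $g$ on
$\pi^{-1}(M\times\{z\})$ with finite norm
$\|g\|:=\sup_\gamma a^{|\gamma|}|g(\gamma)|$. For $g\in\cA_z$ and
$h\in l_{p,\psi,z}(M')$ put
$$
(T_gh)(x):=\sum_{\gamma\in G(r(x),z)}g(\gamma)\,h(x\gamma)\,,\qquad x\in M'.
$$

\begin{Lm}\label{T}
The function $T_gh$ is holomorphic on $M'$, and
$|T_gh|_{p,\psi}\leq\|g\|\,|h|_{p,\psi,z}$.
\end{Lm}
{\bf Proof.} Let $w\in M$ and $\gamma\in G(w,z)$. By Lemma \ref{paths}\,(b),
the function $x\mapsto h(x\gamma)$ has norm at most
$b^{|\gamma|}|h|_{p,\psi,z}$ in $l_{p,\psi,w}(M')$. By (\ref{sum}) and the
triangle inequality, the series for $T_gh$ on $r^{-1}(w)$ converges absolutely
in this space, and its sum has norm at most $\|g\|\,|h|_{p,\psi,z}$.

Now fix $x_0\in r^{-1}(w)$ and a small ball about $w$ inside some
$M\cap U_\mu$. For $x$ near $x_0$ let $\alpha_x$ be a path in this ball from
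$r(x)$ to $w$. Then $x\alpha_x=x_0$, so
$$
(T_gh)(x)=\sum_{\gamma\in G(w,z)}g(\alpha_x\gamma)\,h(x_0\gamma)\,.
$$
Each term is holomorphic in $x$. By (\ref{sheet}) and Lemma \ref{paths}\,(b),
its modulus is at most
$a^2\|g\|\,\psi(x_0)^{-1/p}|h|_{p,\psi,z}\,(b/a)^{|\gamma|}$. Thus by
(\ref{sum}) the series converges uniformly near $x_0$. \hfill$\Box$

\medskip
Define $L_z$ by (\ref{L}). This is the operator $T_g$ for the restriction $g$
of $k$ to $\pi^{-1}(M\times\{z\})$. By (\ref{decay}) and Lemma \ref{T}, it maps
$l_{p,\psi,z}(M')$ into $\cH_{p,\psi}(M')$, and $\|L_z\|\leq C$.

If $r(x)=z$, then the sum (\ref{L}) runs over the loops at $z$. By
(\ref{delta}) only the trivial loop contributes, and $(L_zh)(x)=h(x)$.

It remains to check that the family is holomorphic. Given $z_0\in M$, take a
neighbourhood $V$ of $z_0$ inside some $M\cap U_\nu$, with coordinates $t=t(z)$
that map $V$ onto the unit polydisk and $z_0$ to $0$. Let $\beta_z$ be a path
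in $V$ from $z_0$ to $z$. The map $\gamma\mapsto\gamma\beta_z$ is a bijection
of $G(w,z_0)$ onto $G(w,z)$, and $h^z(x\gamma\beta_z)=h(x\gamma)$ for
$h\in l_{p,\psi,z_0}(M')$. Hence
$$
L_zh^z=T_{g_z}h\,,\qquad\mbox{where}\quad g_z(\gamma):=k(\gamma\beta_z)\,.
$$
The function $g_z(\gamma)$ is holomorphic in
$(\gamma,z)\in\pi^{-1}(M\times\{z_0\})\times V$. By (\ref{sheet}) and
(\ref{decay}), its modulus is at most $Ca^{2-|\gamma|}$. By Cauchy's
inequalities, the coefficients of its Taylor expansion $g_z=\sum_I t^Ic_I$
belong to $\cA_{z_0}$ and satisfy $\|c_I\|\leq Ca^2$. So the expansion
converges in $\cA_{z_0}$, and Lemma \ref{T} gives
$$
T_{g_z}=\sum_I t^I\,T_{c_I}\,,\qquad \|T_{c_I}\|\leq Ca^2\,.
$$
This power series converges in the operator norm, locally uniformly on $V$.
Theorem \ref{main} is proved. \hfill$\Box$

\begin{R}
{\rm One kernel can be made to serve all weights $\psi$ as well. We use an
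exponentiation device familiar from [DF]. By Lemma \ref{smooth} we can choose
$A_1$ so that $\sigma:=\ell-A_1\rho$ satisfies $\ddb\sigma\leq-\omega$, and
then $\epsilon>0$ so that
$\epsilon\,i\partial\sigma\wedge\dbar\sigma\leq\omega$. Then
$$
\ddb e^{\epsilon\sigma}=\epsilon e^{\epsilon\sigma}
\big(\ddb\sigma+\epsilon\,i\partial\sigma\wedge\dbar\sigma\big)\leq0\,,
$$
so $2\ell\log a$ may be replaced by $e^{\epsilon\sigma}$ in (\ref{phi}). Since
$\sigma(\gamma)-|\gamma|$ is bounded, the proof of Proposition \ref{kernel} now
gives (\ref{delta}) and $|k(\gamma)|\leq C\exp(-ce^{\epsilon|\gamma|})$ over
$M\times M$, with some $c>0$. This implies an estimate (\ref{decay}) for every
$a$. With this $k$, formula (\ref{L}) proves Theorem \ref{main} simultaneously
for all coverings, all $p$ and all $\psi$. For other results with double
exponential rates on such coverings, see [Br2].}
\end{R}

%===========================
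\end{document}
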